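\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,a4wide}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Cst}{\textup{C}^*}
\newcommand{\Cred}{\textup{C}^*_{\textup r}}
\newcommand{\Cont}{\textup C}
\newcommand{\Hil}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
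\newcommand{\cE}{\mathcal E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bG}{\mathbf G}
\newcommand{\alg}{\otimes_{\textup{alg}}}
\newcommand{\tp}{\mathsf t}
\DeclareMathOperator{\QISO}{QISO}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Quantum symmetries of higher rank lattices]{Quantum symmetries of higher rank lattices and of their group $\Cst$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a lattice in a semisimple Lie group whose simple factors have real rank at least two, and prove that the quantum automorphisms of each of its Cayley graphs act classically on the cosets of a finite subgroup. If the lattice is torsion-free, none of its Cayley graphs has quantum symmetry. In that case we compute the quantum symmetry group of the reduced group $\Cst$-algebra for every proper length function: it is a bicrossed product of the lattice with a finite group. We also treat $\SL_n(\Z)$, $n\geq 3$, with its elementary generators, and show that every lattice with torsion has a Cayley graph with genuine quantum symmetry.
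\end{abstract}

\maketitle

\section{Introduction}

Quantum symmetry groups entered the theory of compact quantum groups (\cite{Wor}) with Wang's discovery that a set of four points has an infinite quantum permutation group (\cite{Wang}). Bichon and Banica carried the construction over to finite graphs (\cite{Bic,Ban}), and Goswami to spectral triples (\cite{Gos1}). The basic noncommutative examples come from a finitely generated group $\Gamma$ with a length function. The quantum isometry group of $\Cred(\Gamma)$ was introduced by Bhowmick and Skalski in \cite{BhS}, and was recast by Banica and Skalski in \cite{BS2} as the quantum symmetry group of an orthogonal filtration. More recently Rollier and Vaes (\cite{RV}) constructed the locally compact quantum automorphism group of a connected locally finite graph. They showed that for a Cayley graph it is governed by the same tensor category as the quantum isometry group of $\Cred(\Gamma)$.

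A central problem of the subject is to decide which objects have genuine quantum symmetries. For compact connected manifolds it was solved by Goswami (\cite{Gos2}): every compact quantum group acting smoothly and faithfully is classical. For group $\Cst$-algebras the literature consists mostly of case by case computations. Free groups have large quantum isometry groups (\cite{BhS,BS1}), whereas for many other groups one finds only a `doubling' of $\widehat\Gamma$ (\cite{LS,GM}). Such computations start from the short relations between particular generators, and give no information once the generators are changed. The same gap is visible in the article \cite{BMRS} of Bhowmick, Mandal, Roy and Skalski, which prompted the present work. There the quantum symmetry group of a crossed product $A\rtimes\Gamma$ is expressed as a generalized Drinfeld double, and the quantum symmetry group of $\Cred(\Gamma)$ remains an input to the formula.

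For classical symmetries there are theorems which do not depend on the generators. Furman (\cite{Fur}, see also \cite{BFS}) deduced from his extension of Mostow--Margulis rigidity that the automorphism group of any Cayley graph of a higher rank lattice is discrete modulo a compact normal subgroup. This says nothing about quantum automorphisms, since already in Wang's example an infinite quantum group has a finite classical part. We prove here the quantum counterpart of Furman's theorem.

Let $G$ be a connected semisimple Lie group with finite centre, all of whose simple factors have real rank at least two. Let $\Gamma$ be a lattice in $G$, uniform or not, and let $S$ be \emph{any} finite symmetric generating set. Our main result (Theorem \ref{thm:main}) gives a finite subgroup $\Lambda\subseteq\Gamma$ such that the quantum automorphisms of the Cayley graph permute the cosets of $\Lambda$, and do so classically. In particular, if $\Gamma$ is torsion-free, then the quantum automorphism group of every Cayley graph of $\Gamma$ is an ordinary discrete group.

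As a consequence we compute, for torsion-free $\Gamma$ and every proper length function, the quantum symmetry group of $\Cred(\Gamma)$ (Theorem \ref{thm:qiso}). Its universal $\Cst$-algebra is $\Cont(F)\rtimes\Gamma$, where $F$ is the finite group of isometries of $\Gamma$ fixing the neutral element. The same conclusions hold for $\SL_n(\Z)$, $n\geq3$, with the elementary matrices as generators (Example \ref{ex:sl}). For arbitrary generators the absence of torsion is necessary (Corollary \ref{cor:torsion}).

The proof has three steps. First, the coaction turns a finite-dimensional representation of $G$ into a non-unitary representation of $\Gamma$ in a finite von Neumann algebra. Unitarity of the coefficient matrix forces this representation to satisfy a moment map equation. Second, we show that representations of the resulting type are algebraic up to a unitary factor. This is an operator-valued variant of Margulis superrigidity (\cite{Mar}), which we prove only in the form that we need. The method is that of harmonic metrics (\cite{Cor}), combined with a Bochner formula of the kind found by Matsushima, Mok--Siu--Yeung and Jost--Yau (\cite{Mat,MSY,JY}). Heat flows with infinite-dimensional targets were used for cocycle superrigidity by Fisher and Hitchman (\cite{FH}). Third, it follows that the quantum automorphisms preserve an algebra of regular functions on $G$. After a change of involution this becomes an algebra of smooth functions on a \emph{compact} homogeneous space, with an orthogonal filtration, and Goswami's theorem applies.

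The article is organized as follows. Section \ref{sec:prelim} collects the background. The three steps above occupy Sections \ref{sec:bal}, \ref{sec:harm} and \ref{sec:main}, the last of which contains the main theorem. In Section \ref{sec:cst} we pass to group $\Cst$-algebras and crossed products, discuss an example and a counterexample, and indicate the cases which remain open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a non-trivial connected semisimple real Lie group with finite centre whose simple factors have real rank at least two, and $\Gamma\subseteq G$ is a lattice. We fix a finite generating set $S=S^{-1}$ of $\Gamma$ with $e\notin S$, and write $|x|$ for the word length. The graph $\Cay(\Gamma,S)$ has the edges $x\sim xs$, $s\in S$. Matrix units are denoted by $E_{x,y}$ and the transpose of a matrix $a$ by $a^\tp$.

\subsection{Quantum symmetry groups of orthogonal filtrations}

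An \emph{orthogonal filtration} $\widetilde A=(A,\tau,\{A_i\}_{i\geq0})$ consists of a unital $\Cst$-algebra, a faithful state, and finite-dimensional subspaces which are mutually orthogonal for $\tau$, have dense span and satisfy $A_0=\C1$. By \cite{BS2} there is a universal compact quantum group $\QISO(\widetilde A)$ acting on $A$ and preserving each $A_i$, and its action is faithful. We need a presentation of its Hopf algebra which does not mention the involution.

\begin{lemma}\label{lem:pres}
Suppose that $\tau$ is a trace, that each $A_i$ is self-adjoint, and that $\sum_iA_i$ is an algebra. Let $(b_j)$ be a union of orthonormal bases of the spaces $A_i$ consisting of self-adjoint elements. Then $\Pol(\QISO(\widetilde A))$ is the universal unital algebra generated by the entries of a block diagonal matrix $a$ such that $a^\tp a=aa^\tp=1$ and $b_j\mapsto\sum_kb_k\otimes a_{kj}$ is a unital homomorphism. The Haar state is a trace.
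\end{lemma}

\begin{proof}
An action preserving the filtration preserves $\tau$. Its blocks are therefore unitary with self-adjoint entries, and they satisfy the relations. Conversely, the relations are stable under the antilinear antiautomorphism fixing the generators, and they say that certain linear maps intertwine tensor products of orthogonal blocks. So the universal algebra is the Hopf $^*$-algebra of a compact quantum group of Kac type. Its coaction preserves $\tau$, and hence extends to $A$.
\end{proof}

\begin{example}\label{ex:group}
A proper length function $l\colon\Gamma\to\N_0$, vanishing only at $e$, defines the filtration of $\Cred(\Gamma)$ by the spaces $\operatorname{span}\{\lambda_x: l(x)=i\}$. We denote its quantum symmetry group by $\QISO(\Gamma,l)$ and write the action as $\lambda_x\mapsto\sum_y\lambda_y\otimes q_{y,x}$. Thus $\Pol(\QISO(\Gamma,l))$ is the universal $^*$-algebra in which $q_{y,x}=0$ for $l(x)\neq l(y)$, the finite blocks of $q$ are unitary, and
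\begin{equation}\label{eq:q}
q_{e,e}=1,\qquad q_{y,x}^*=q_{y^{-1},x^{-1}},\qquad q_{y,xx'}=\sum_{zz'=y}q_{z,x}q_{z',x'}.
\end{equation}
\end{example}

\begin{theorem}[\cite{Gos2}]\label{thm:gos}
Let $\alpha$ be a faithful action of a compact quantum group $Q$ on $\Cont(N)$, where $N$ is a compact connected smooth manifold. Suppose that $\alpha$ maps $\Cont^\infty(N)$ into $\Cont^\infty(N,\Cont(Q))$, and that $\alpha(\Cont^\infty(N))(1\otimes\Cont(Q))$ has dense span in this Fr\'echet space. Then $\Cont(Q)$ is commutative.
\end{theorem}

\begin{corollary}\label{cor:gos}
Let $N$ be a homogeneous space of a compact connected Lie group. If an orthogonal filtration of $\Cont(N)$ spans the algebra $\cR$ of representative functions on $N$, then its quantum symmetry group $Q$ is classical.
\end{corollary}

\begin{proof}
The density condition holds because $\alpha(\cR)(1\otimes\Pol(Q))$ spans $\cR\alg\Pol(Q)$. Choose real functions $f_1,\dots,f_m\in\cR$ embedding $N$ in $\R^m$. Every smooth function has the form $\psi(f_1,\dots,f_m)$ with $\psi\in\Cont_c^\infty(\R^m)$, and its image under $\alpha$ is
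\[
\int_{\R^m}\hat\psi(t)\exp\Bigl(i\sum_jt_j\alpha(f_j)\Bigr)dt .
\]
By Duhamel's formula the derivatives of the exponential along $N$ grow polynomially in $t$. So the integral is smooth on $N$.
\end{proof}

\subsection{Quantum automorphisms of Cayley graphs}\label{sub:qaut}

A \emph{quantum automorphism} of $\Cay(\Gamma,S)$ is a family $u=(u_{x,y})_{x,y\in\Gamma}$ of projections on a Hilbert space $\Hil$, such that all rows and columns sum strongly to $1$, and $u_{x,y}u_{x',y'}=0$ whenever exactly one of $x\sim x'$, $y\sim y'$ holds. The algebra of the quantum automorphism group of \cite{RV} is faithfully represented by such a family. So the graph has \emph{no quantum symmetry} precisely when the entries of every quantum automorphism commute.

Inserting rows or columns of $u$ along a path shows that
\begin{equation}\label{eq:dist}
u_{x,y}u_{x',y'}=0\qquad\text{unless }|x^{-1}x'|=|y^{-1}y'|.
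\end{equation}
Let $\Hil_0$ be the linear span of the ranges of all $u_{x,y}$. By \eqref{eq:dist}, it is the algebraic direct sum of the ranges in any one row, and also of those in any one column. Ordinary automorphisms are the quantum automorphisms with $\Hil=\C$. If $u$ and $u'$ are quantum automorphisms, then so are $u^\tp$ and the composition $(u*u')_{x,z}=\sum_yu_{x,y}\otimes u'_{y,z}$.

\subsection{Regular functions on the lattice}

Let $\fg=\fk\oplus\fp$ be a Cartan decomposition and let $K\subseteq G$ be the corresponding maximal compact subgroup. We write $(\rho_\mu,V_\mu)$ for the irreducible finite-dimensional complex representation of $\fg$ with highest weight $\mu$. It integrates to the universal cover $\widetilde G$, whose centre acts by scalars of modulus one. By the Borel density theorem $\rho_\mu$ is irreducible on the preimage $\widetilde\Gamma$ of $\Gamma$, and the image of $\Gamma$ in the complexification $\bG$ of $G$ is Zariski dense. Hence the algebra $\cO=\C[\bG]$ of coefficients of finite-dimensional representations of $G$ can be regarded as an algebra of functions on $\Gamma$. For $n\in\N_0$ put
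\[
\cO_n=\Bigl\{f\in\cO:\ \sup_{x\in\Gamma}e^{-n|x|}|f(x)|<\infty\Bigr\}.
\]

\begin{lemma}\label{lem:growth}
There is $\gamma_0\in\widetilde\Gamma$ such that the spectral radius of $\rho_\mu(\gamma_0)$ exceeds $1$ for $\mu\neq0$ and tends to infinity with $\mu$. Each $\cO_n$ is a finite sum of Peter--Weyl blocks, $\cO_0=\C1$, and $\bigcup_n\cO_n=\cO$.
\end{lemma}

\begin{proof}
A Zariski dense subgroup contains an $\R$-regular element (\cite{Pra}). Let $\gamma_0$ lift such an element, and let $\exp Z$ be its hyperbolic part. Then $Z$ has a non-zero component in every simple ideal of $\fg_\C$. If the positive roots are chosen so that $Z$ is dominant, every fundamental weight is positive on $Z$, and the spectral radius is $e^{\mu(Z)}$. The space $\cO_n$ is invariant under left and right translations, so it is a sum of blocks. Evaluation at the powers of $\gamma_0$ shows that there are finitely many, and only the trivial one if $n=0$. The last assertion is clear.
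\end{proof}

\subsection{Finite von Neumann algebras}\label{sub:vn}

By $(M,\tau)$ we denote a von Neumann algebra with a faithful normal tracial state. The closed densely defined operators affiliated with $M$ form a $^*$-algebra $\Aff(M)$, with the topology of convergence in measure. Fix a free ultrafilter $\omega$ on $\N$. A sequence $(x_k)$ in $M$ is \emph{tight} if
\[
\lim_{t\to\infty}\lim_{k\to\omega}\tau\bigl(1_{(t,\infty)}(|x_k|)\bigr)=0 .
\]
Tight sequences form a $^*$-algebra. Its quotient by the sequences tending to zero in measure along $\omega$ is $\Aff(M^\omega)$, where $M^\omega$ is the tracial ultrapower. The quotient map respects continuous functions of self-adjoint elements.

Let $M_{++}$ be the set of positive invertible elements of $M$. By \cite{AL}, the formula
\[
d(a,b)=\|\log(a^{-1/2}ba^{-1/2})\|_2
\]
defines a metric on $M_{++}$, which is invariant under the maps $a\mapsto xax^*$, $x\in\GL(M)$, and satisfies $\|\log a-\log b\|_2\leq d(a,b)$. The curves $t\mapsto xe^{t\xi}x^*$ with $\xi=\xi^*$ are geodesics, and the distance between two of them is a convex function of $t$. The midpoint $m$ of $a$ and $b$ is the geometric mean $a\#b$, characterized by $ma^{-1}m=b$.

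\begin{lemma}\label{lem:curve}
Let $c\colon[0,1]\to M_{++}$ be smooth and put $\kappa=\|c^{-1/2}(\ddot c-\dot cc^{-1}\dot c)c^{-1/2}\|_2$. Then $d\bigl(c(\frac12),c(0)\#c(1)\bigr)\leq\int_0^1\kappa$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the geodesic with the same endpoints, and let $\delta(t)=d(c(t),\sigma(t))$. At time $t+s$, the distance between $c$ and its tangent geodesic at $t$ is $\frac12\kappa(t)s^2+o(s^2)$. By convexity, the lower symmetric second derivative of $\delta$ is at least $-\kappa$. So the sum of $\delta$ and a second primitive of $\kappa$ is convex. As $\delta(0)=\delta(1)=0$, the estimate follows.
\end{proof}

\section{Balanced representations and quantum symmetries}\label{sec:bal}

In this section we associate with the quantum symmetry group a representation of $\Gamma$ which has three special properties, listed in Proposition \ref{prop:pi}.

\begin{definition}
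A homomorphism $\pi\colon\Gamma\to\GL(M)$ is \emph{balanced} if
\[
\sum_{s\in S}\pi(s)\pi(s)^*=\sum_{s\in S}\pi(s)^*\pi(s).
\]
\end{definition}

This is the moment map equation of Kempf and Ness (\cite{KN}). It also makes sense for $\rho_\mu$, as both sides are independent of the lifts of $s\in S$ to $\widetilde\Gamma$. An irreducible tuple of matrices has a closed orbit under conjugation, and a point of that orbit with minimal Hilbert--Schmidt norm solves the equation. Hence \emph{every $\rho_\mu$ is conjugate to a balanced representation}.

\begin{lemma}\label{lem:unique}
Let $\pi,\pi'\colon\Gamma\to\GL(M)$ be balanced, and let $a\in\Aff(M)$ be invertible with $\pi(x)a=a\pi'(x)$ for all $x$. Write $a=bv$ with $b$ positive and $v$ unitary. Then $b$ commutes with $\pi(\Gamma)$, and $\pi=v\pi'v^*$.
\end{lemma}

\begin{proof}
Replacing $\pi'$ by $v\pi'v^*$, we may assume that $a=b$. Define a finite measure on $(0,\infty)^2$ by $\nu(I\times I')=\sum_s\|1_I(b)\pi(s)1_{I'}(b)\|_2^2$, and define $\nu'$ in the same way from $\pi'$. Then $d\nu'(t,t')=(t'/t)^2d\nu(t,t')$. Since $\pi$ is balanced, the two marginals of $\nu$ agree, and likewise for $\nu'$. Therefore
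\[
\int(\arctan t-\arctan t')\bigl(1-(t'/t)^2\bigr)\,d\nu(t,t')=0 .
\]
The integrand is positive off the diagonal. So $\nu$ is carried by the diagonal, that is, each $\pi(s)$ commutes with the spectral projections of $b$.
\end{proof}

\begin{lemma}\label{lem:rho}
There are an irreducible representation $\rho$ of $G$ on a finite-dimensional Hilbert space $V$ and a self-adjoint unitary $J\in\End(V)$ such that $\rho$ has finite kernel, $\rho|_\Gamma$ is balanced, $\rho(g)^*J\rho(g)=J$ for all $g\in G$, and $\tr J\neq0$.
\end{lemma}

\begin{proof}
We first find an irreducible representation, faithful on $\fg$, with an invariant Hermitian form of non-zero signature. Taking tensor products, we may assume that $\fg$ is simple. Let $U$ be the adjoint group of the compact form $\fk+i\fp$, and let $\vartheta$ be the Cartan involution, viewed as an automorphism of this form. Consider the compact group $U'=U\cup U\vartheta$.

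An irreducible character of $U'$ is constant on $U\vartheta$ if its representation is trivial on $U$, and has mean zero on $U\vartheta$ otherwise. Suppose that all characters of the second kind vanish at $\vartheta$. Then the value at $\vartheta$ of any continuous class function equals its mean over $U\vartheta$. But the function $g\mapsto\tr(g^2)$, with the trace taken on $\fk+i\fp$, is maximal at $\vartheta$ and is not constant on $\Ad(K)\vartheta$. So there is an irreducible representation $\rho$ of $U'$, non-trivial on $U$, with $\tr\rho(\vartheta)\neq0$. It is irreducible on $U$, since otherwise $\vartheta\notin U$ and its character vanishes outside $U$. Complexification gives a representation of $G$, and $\rho(\vartheta)$ defines the required form.

Now choose a scalar product for which $\rho$ is balanced, and let $J=J^*$ represent the form. The representation $x\mapsto\rho(x^{-1})^*=J\rho(x)J^{-1}$ is also balanced. By Lemma \ref{lem:unique} and irreducibility, $|J|$ is a scalar, which we normalize to be $1$.
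\end{proof}

We fix $\rho$, $V$ and $J$ for the rest of the paper. Let $Q=\QISO(\Gamma,|\cdot|)$. By \eqref{eq:q} the formula
\begin{equation}\label{eq:pi}
\pi_Q(x)=\sum_y\rho(y)\otimes q_{y,x}\ \in\ \End(V)\otimes\Pol(Q)
\end{equation}
defines a representation of $\Gamma$. The Haar state is a faithful trace on $\Pol(Q)$, so we may regard $\pi_Q$ as taking values in the finite von Neumann algebra $\End(V)\otimes \textup L^\infty(Q)$.

\begin{proposition}\label{prop:pi}
The following hold.
\begin{enumerate}
\item The representation $\pi_Q$ is balanced.
\item We have $\pi_Q(x)^*(J\otimes1)\pi_Q(x)=J\otimes1$ for all $x\in\Gamma$.
\item The element $J\otimes1$ belongs to the $^*$-algebra generated by $\pi_Q(\Gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $t,t'\in S$, unitarity and \eqref{eq:q} give $\sum_sq_{t,s}q_{t',s}^*=\sum_sq_{t,s}^*q_{t',s}=\delta_{t,t'}$. Hence, with sums over $s\in S$ and for every $m\in\End(V)$,
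\begin{equation}\label{eq:avg}
\begin{gathered}
\sum\pi_Q(s)\pi_Q(s)^*=\sum\rho(s)\rho(s)^*\otimes1,\qquad
\sum\pi_Q(s)^*\pi_Q(s)=\sum\rho(s)^*\rho(s)\otimes1,\\
\sum\pi_Q(s^{-1})(m\otimes1)\pi_Q(s)=\sum\rho(s^{-1})m\rho(s)\otimes1 .
\end{gathered}
\end{equation}
This proves (1). Statement (2) follows from $\rho(y)^*J=J\rho(y^{-1})$ and \eqref{eq:q}.

Let $\mathcal D$ be the unital $^*$-algebra of those $m\in\End(V)$ for which $m\otimes1$ lies in the $^*$-algebra generated by $\pi_Q(\Gamma)$. Put $\partial m=(m\rho(s)-\rho(s^{-1})^*m)_{s\in S}$ and $c=\sum\rho(s)\rho(s)^*$. With respect to the Hilbert--Schmidt scalar product,
\[
\partial^*\partial m=mc+cm-\sum\rho(s^{-1})m\rho(s)-\Bigl(\sum\rho(s^{-1})m^*\rho(s)\Bigr)^* .
\]
By \eqref{eq:avg} the operator $\partial^*\partial$ preserves $\mathcal D$. So does the orthogonal projection onto its kernel, being a polynomial in $\partial^*\partial$. The kernel is $\C J$ by Schur's lemma, and the projection maps $1$ to $(\tr J/\dim V)J$. As $\tr J\neq0$, we obtain $J\in\mathcal D$.
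\end{proof}

\section{Harmonic metrics with values in a finite von Neumann algebra}\label{sec:harm}

The purpose of this section is the following theorem. Its proof is the only place where we use the assumption on the real rank.

\begin{theorem}\label{thm:poly}
Let $\pi\colon\Gamma\to\GL(M)$ be balanced. Suppose that the $^*$-algebra generated by $\pi(\Gamma)$ contains a self-adjoint unitary $J$ such that $\pi(x)^*J\pi(x)=J$ for all $x\in\Gamma$. Then the function $x\mapsto\pi(x)\pi(x)^*$ belongs to $\cO\alg M$.
\end{theorem}

Within this section $\pi$ and $J$ are as in the theorem. We regard the elements of $\fg$ as left invariant vector fields on $G$, and $D$ stands for a product of such fields. Let $(X_i)$ be an orthonormal basis of $\fp$ for the Killing form, with each $X_i$ in a simple factor. Then $\Delta=\sum X_i^2$ is the Laplacian of $G/K$, and $\sum(\ad X_i)^2=\frac12$ on $\fp$. Smoothness of $M$-valued functions refers to the operator norm.

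\subsection{Metrics and their differential calculus}

A smooth function $h\colon G/K\to M_{++}$ is \emph{tame} if for every $D$ there is a constant $C_D$ with $-C_Dh\leq Dh\leq C_Dh$ on $G$. A \emph{metric} is a tame function which satisfies
\begin{equation}\label{eq:equiv}
h(\gamma g)=\pi(\gamma)h(g)\pi(\gamma)^*,\qquad\gamma\in\Gamma,\ g\in G.
\end{equation}
Tameness is preserved by positive linear combinations, and by inversion because of the Leibniz rule. In both cases the new constants depend only on the old ones. In particular, if $h$ is a metric, then so is $Jh^{-1}J$.

\begin{lemma}\label{lem:h0}
There is a metric $h_0$ with $Jh_0^{-1}J=h_0$.
\end{lemma}

\begin{proof}
Let $\psi(g)$ be the square of the Hilbert--Schmidt norm of $\Ad g$. This function is $K$-biinvariant, and $|D\psi|\leq C_D\psi$. By the theorem of Lubotzky, Mozes and Raghunathan (\cite{LMR}), the word metric of an irreducible lattice in a semisimple group of rank at least two is quasi-isometric to the Riemannian metric. Up to finite index and finite centre, $\Gamma$ is a product of such lattices. So $|\gamma|\leq C(1+\log\psi(\gamma))$, and $\|\pi(\gamma)\|$ is bounded by a power of $\psi(\gamma)$. For large $m$ the series
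\[
p(g)=\sum_{\gamma\in\Gamma}\psi(\gamma^{-1}g)^{-m}\,\pi(\gamma)\pi(\gamma)^*
\]
therefore converges locally uniformly with all its derivatives, and defines a metric. Put $p'=Jp^{-1}J$ and $h_0=p\#p'$. Then $h_0$ satisfies \eqref{eq:equiv}, and $Jh_0^{-1}J=p'\#p=h_0$. It is tame, because it is a constant multiple of $\int_0^\infty(p^{-1}+tp'^{-1})^{-1}t^{-1/2}dt$.
\end{proof}

Given a metric $h$, let $\mathcal A_h$ be the algebra of smooth functions $a\colon G\to M$ such that $a(\gamma g)=\pi(\gamma)a(g)\pi(\gamma)^{-1}$ and all the functions $h^{-1/2}(Da)h^{1/2}$ are bounded. It has the involution $a^\dagger=ha^*h^{-1}$ and the faithful trace $\Tr a=\int_{\Gamma\backslash G}\tau(a)$, where the measure is the invariant probability measure. We put $\langle a,b\rangle=\Tr(a^\dagger b)$ and $|a|_p=\|h^{-1/2}ah^{1/2}\|_p$. By $\|a\|_p$ we denote the $\textup L^p$-norm of the function $|a|_p$ on $\Gamma\backslash G$. For $Z\in\fg$ define
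\[
\theta_Z=\tfrac12(Zh)h^{-1}\in\mathcal A_h,\qquad\nabla_Za=Za-[\theta_Z,a].
\]
Then $\theta_Z^\dagger=\theta_Z$, and $\theta_Z=0$ for $Z\in\fk$. Each $\nabla_Z$ is a derivation which commutes with $\dagger$ and satisfies $\Tr\circ\nabla_Z=0$. Differentiation gives $Y\theta_Z-Z\theta_Y=\theta_{[Y,Z]}+2[\theta_Y,\theta_Z]$, and hence
\begin{equation}\label{eq:flat}
\nabla_Y\theta_Z-\nabla_Z\theta_Y=\theta_{[Y,Z]},\qquad
[\nabla_Y,\nabla_Z]=\nabla_{[Y,Z]}-\ad[\theta_Y,\theta_Z].
\end{equation}
We abbreviate $\theta_i=\theta_{X_i}$ and $\nabla_i=\nabla_{X_i}$. The \emph{Hessian} $H_{ij}=\nabla_i\theta_j$ is symmetric by \eqref{eq:flat}, and the \emph{tension} is
\[
T=\sum_iH_{ii}=\tfrac12\bigl(\Delta h-\mathcal N(h)\bigr)h^{-1},\qquad\text{where }\ \mathcal N(h)=\sum_i(X_ih)h^{-1}(X_ih).
\]

\subsection{A Bochner inequality}

The next inequality is the analogue in our setting of those in \cite{Mat,MSY,JY}.

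\begin{proposition}\label{prop:bochner}
There is a constant $C$, depending only on $\fg$, such that every metric satisfies $\sum_{i,j}\|H_{ij}\|_2^2\leq C\|T\|_2^2$.
\end{proposition}

\begin{proof}
Integration by parts and \eqref{eq:flat} give
\begin{equation}\label{eq:gauss}
\begin{split}
\langle H_{ik},H_{jl}\rangle-\langle H_{jk},H_{il}\rangle&=\langle[\nabla_i,\nabla_j]\theta_k,\theta_l\rangle\\
&=\langle\theta_{[[X_i,X_j],X_k]},\theta_l\rangle+\langle[\theta_i,\theta_j],[\theta_k,\theta_l]\rangle .
\end{split}
\end{equation}
If $X_i$ and $X_j$ lie in different simple factors, this yields $\langle H_{ii},H_{jj}\rangle\geq\|H_{ij}\|_2^2$. It is therefore enough to prove the inequality with all the indices, including those in $T$, restricted to one simple factor. We denote this factor again by $\fk\oplus\fp$.

Equip $\mathfrak{so}(\fp)$ with the norm $|A|^2=\frac12\tr AA^\tp$, and regard $\fk$ as a subalgebra of it. If $A\in\fk^\perp$, then $\sum A_{ij}[X_i,X_j]=0$. Multiplying \eqref{eq:gauss} by $A_{ij}A_{kl}$ and summing, we get $\langle(A\otimes A)H,H\rangle\geq0$. When $A$ runs over an orthonormal basis of the whole of $\mathfrak{so}(\fp)$, we have $\sum ABA^\tp=(\tr B)1-B$ for symmetric $B$. Consequently
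\[
0\leq\|T\|_2^2-\|H\|_2^2+\langle\Omega H,H\rangle,\qquad\Omega=-\sum A\otimes A,
\]
where the last sum is over an orthonormal basis of $\fk$. It remains to show that the eigenvalues of $\Omega$ on $\fp\otimes\fp$ are smaller than $1$.

Let $\lambda,\lambda'$ be highest weights of $\fk$ in $\fp_\C$. On a component of highest weight $\nu$ in the corresponding tensor product, $\Omega$ acts by
\[
\tfrac12(c_\nu-c_\lambda-c_{\lambda'})\leq\tfrac12(c_{\lambda+\lambda'}-c_\lambda-c_{\lambda'})=(\lambda,\lambda'),
\]
where $c_\nu$ is the Casimir eigenvalue. The norm of a weight of $\fp_\C$ is at most the largest operator norm of an element $A\in\fk$ with $|A|=1$. This number is smaller than $1$ unless $\fk$ contains an operator of rank two.

Suppose then that $A\in\fk$ satisfies $Av=w$ and $Aw=-v$ for orthonormal $v,w\in\fp$, and vanishes on $\{v,w\}^\perp$. Choose a maximal abelian subspace $\fa\subseteq\fp$ containing $v$, and put $\fa_0=\fa\cap v^\perp$. The vector $w=[A,v]$ is orthogonal to $\fa$. So $A$ commutes with $\fa_0$, and hence so does $w$. Let $k\in\exp(\R A)$ be the element acting as $-1$ on $v$ and $w$. It acts on $\fa$ as the reflection in $\fa_0$. The restricted root system is irreducible of rank at least two, so some root $\beta$ is neither proportional nor orthogonal to $v$. The root space $\fp_\beta$ is orthogonal to the centralizer of $\fa_0$, hence to $v$ and $w$, and so it is fixed by $k$. This is impossible, since $k\fp_\beta=\fp_{k\beta}$ and $k\beta\neq\pm\beta$.
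\end{proof}

\subsection{The heat flow}

\begin{proposition}\label{prop:flow}
There is a sequence of metrics $h_k=Jh_k^{-1}J$, $k\geq1$, whose tensions satisfy $\sum_k\|T_k\|_2<\infty$, and such that the maps $h_k\colon G/K\to(M_{++},d)$ are uniformly Lipschitz on every compact set.
\end{proposition}

\begin{proof}
We solve the equation
\begin{equation}\label{eq:heat}
\partial_th=\Delta h-\mathcal N(h)=2Th
\end{equation}
with the initial value $h_0$ of Lemma \ref{lem:h0}.

\emph{Local existence.} Let $\cE^n$ be the Banach space of self-adjoint $\Cont^n$-functions $f\colon G/K\to M$ which satisfy \eqref{eq:equiv} and for which
\[
\|f\|_{(n)}=\max_{D}\,\sup_G\|h_0^{-1/2}(Df)h_0^{-1/2}\|<\infty .
\]
Here $D$ runs over the products of at most $n$ elements of a fixed basis of $\fg$. The heat semigroup of $G/K$ is a right convolution, $P_tf(g)=\int f(gy)p_t(y)dy$. Let $\ell(y)$ be the distance between $K$ and $yK$. The Gaussian estimates of \cite{CLY} show that $\int(p_t+t^{1/2}|\nabla p_t|)e^{C\ell}$ is bounded for $0<t\leq1$, whatever $C$ is. For a suitable $C$ we have $\|\Ad y\|\leq e^{C\ell(y)}$ and, by tameness, $h_0(gy)\leq e^{C\ell(y)}h_0(g)$. Hence
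\[
\|P_tf\|_{(n)}+t^{1/2}\|P_tf\|_{(n+1)}\leq C_n\|f\|_{(n)},\qquad0<t\leq1 .
\]
For $\varepsilon>0$ the map $\mathcal N\colon\{h\in\cE^{n+1}:h\geq\varepsilon h_0\}\to\cE^n$ is Lipschitz on bounded sets. The contraction principle, applied to
\[
h(t)=P_th_0-\int_0^tP_{t-s}\mathcal N(h(s))\,ds,
\]
gives a unique local solution in each $\cE^{n+1}$. For $n\geq1$ we also have $\|\mathcal N(h)\|_{(n)}\leq C(1+\|h\|_{(n+1)})$, where $C$ depends only on $n$, $\varepsilon$ and a bound for $\|h\|_{(n)}$. By the singular Gronwall inequality and induction on $n$, the solution continues in all the spaces $\cE^n$ as long as $\|h(t)\|_{(1)}$ stays bounded and $h(t)\geq\varepsilon h_0$ for some fixed $\varepsilon>0$. It is then smooth in $t$ and consists of metrics.

\emph{Global existence.} The identities \eqref{eq:flat} extend to the vector field $\partial_t$, with $\theta_{\partial_t}=T$. Write $\nabla_t=\partial_t-\ad T$ and $\mathcal L=\sum_i(\nabla_i^2-(\ad\theta_i)^2)$. For $Z\in\fp$ we obtain
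\begin{equation}\label{eq:evol}
\nabla_t\theta_Z=\nabla_ZT=\mathcal L\theta_Z+\tfrac12\theta_Z,\qquad\nabla_tT=\mathcal LT .
\end{equation}
The operator $\mathcal L$ is a sum of squares of derivations $\delta$ which commute with $\dagger$ and annihilate $\Tr$, namely $\nabla_i$ and $\sqrt{-1}\ad\theta_i$. For such $\delta$, for $a=a^\dagger$ and for $m\geq1$,
\[
\Tr(a^{2m-1}\delta^2a)=-\sum_{j=0}^{2m-2}\Tr\bigl(a^j\,\delta(a)\,a^{2m-2-j}\,\delta(a)\bigr)\leq0,
\]
because $\sum_jx^jy^{2m-2-j}\geq0$ for real $x,y$. So \eqref{eq:evol} shows that $\|T\|_{2m}$ and $e^{-t/2}\|\theta_Z\|_{2m}$ do not increase with $t$. Letting $m\to\infty$, we get the same for the supremum norms. The bound on $T$ gives $e^{-Ct}h_0\leq h(t)\leq e^{Ct}h_0$, and the bound on $\theta_Z$ then controls $\|h(t)\|_{(1)}$. Thus the solution exists for all $t\geq0$. The function $Jh(t)^{-1}J$ also solves \eqref{eq:heat}, so it equals $h(t)$ by uniqueness.

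\emph{Choice of the sequence.} Let $\mathcal U_t=\sum_i|\theta_i|_2^2$, a bounded function on $\Gamma\backslash G/K$. By \eqref{eq:evol},
\[
\frac d{dt}\int_{\Gamma\backslash G}\mathcal U_t=-2\|T\|_2^2,\qquad(\partial_t-\Delta)\mathcal U_t\leq\mathcal U_t .
\]
The first relation shows that $\int_0^\infty\|T\|_2^2dt<\infty$. We may thus take $h_k=h(t_k)$ with $t_k\geq1$ and $\sum\|T_k\|_2<\infty$. The second relation and the maximum principle give $\mathcal U_{t+1}\leq3P_1\mathcal U_t$. The heat kernel at time one, summed over $\Gamma$, is bounded when one of its variables stays in a compact set. On such a set $\mathcal U_{t+1}$ is therefore bounded by a constant times $\int\mathcal U_t\leq\int\mathcal U_0$. This gives the Lipschitz bounds, as the curve $s\mapsto h(ge^{sZ})$ has speed $2|\theta_Z|_2$.
\end{proof}

\subsection{Passage to the limit}

Fix metrics $h_k$ as in Proposition \ref{prop:flow}. The assumption that $J$ lies in the algebra generated by $\pi(\Gamma)$ prevents them from escaping to infinity.

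\begin{lemma}\label{lem:tight}
The sequence $\xi_k=\frac12\log h_k(e)$ is tight.
\end{lemma}

\begin{proof}
For $t>0$ let $p_t\in M^\omega$ be the class of $(1_{(t,\infty)}(\xi_k))_k$, and put $p=\inf_tp_t$. Since $J\xi_kJ=-\xi_k$, it suffices to prove that $p=0$, and we know that $JpJ$ is orthogonal to $p$.

Let $s\in S$ and $c_k=e^{-\xi_k}\pi(s)e^{\xi_k}$. The numbers $\|\log c_kc_k^*\|_2=d(h_k(e),h_k(s))$ are bounded, so $(c_k)$ defines an element $c\in\Aff(M^\omega)$. For $t'>t$ the equality $\pi(s)=e^{\xi_k}c_ke^{-\xi_k}$ gives
\[
(1-p_t)\pi(s)p_{t'}=e^{t-t'}\,aca'
\]
with contractions $a,a'\in M^\omega$. Multiply on the right by $p$, let $t'\to\infty$, and then let $t\to\infty$. We obtain $(1-p)\pi(s)p=0$. As $\pi$ is balanced,
\[
\sum_{s\in S}\|p\pi(s)(1-p)\|_2^2=\sum_{s\in S}\|(1-p)\pi(s)p\|_2^2=0 .
\]
So $p$ commutes with the $^*$-algebra generated by $\pi(\Gamma)$, and in particular with $J$. Hence $p=0$.
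\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $b\in\Aff(M^\omega)$ be the class of $(e^{\xi_k})$; it is positive and invertible. For $Z\in\fp$ let $r(Z)$ be the class of $\frac12\log(e^{-\xi_k}h_k(e^Z)e^{-\xi_k})$. By the Lipschitz bounds, $r$ is a locally Lipschitz map from $\fp$ to the self-adjoint part of $\textup L^2(M^\omega)$, with $r(0)=0$. The class of $(h_k(g))$ is $bf(g)b$, where $f\colon G/K\to\Aff(M^\omega)$ is given by $f(e^Z)=e^{2r(Z)}$.

\emph{Step 1: $f$ preserves midpoints.} Fix $Z\in\fp$. For the curve $t\mapsto h_k(ge^{tZ})$, the function $\kappa$ of Lemma \ref{lem:curve} equals $2|\nabla_Z\theta_Z|_2$. By Propositions \ref{prop:bochner} and \ref{prop:flow} and Fubini's theorem, its integral over $[0,1]$ tends to zero for almost every $g$. Hence
\[
d\bigl(h_k(ge^{Z/2}),\,h_k(g)\#h_k(ge^Z)\bigr)\to0
\]
for almost every $g$, and then for every $g$ by equicontinuity. It follows that $f(m)f(x)^{-1}f(m)=f(y)$ whenever $m$ is the midpoint of $x,y\in G/K$.

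\emph{Step 2: $r$ extends to a representation of $\fg$.} Applying Step 1 along a geodesic through $K$, we get $r(nZ)=nr(Z)$ for $n\in\Z$. By continuity $r$ is $\R$-homogeneous. Applying Step 1 with $m=e^{Y/2}K$ and $x=e^{-Z/2}K$, we then see that for $Y,Z,W\in\fp$
\begin{equation}\label{eq:sym}
e^Ye^Ze^Y=e^W\quad\Longrightarrow\quad e^{r(Y)}e^{r(Z)}e^{r(Y)}=e^{r(W)} .
\end{equation}
If $Y,Z$ are replaced by $tY,tZ$, the Baker--Campbell--Hausdorff formula gives
\[
W=t(2Y+Z)+\tfrac16t^3\bigl([Z,[Z,Y]]-[Y,[Y,Z]]\bigr)+O(t^5).
\]
When $a$ ranges over a set of self-adjoint operators bounded in measure, the spectral theorem gives $e^{ta}=\sum_{j<n}(ta)^j/j!+t^nR$, with $R$ bounded in measure for $|t|\leq1$. So we may compare the Taylor coefficients in \eqref{eq:sym}. The first order terms give $r(2Y+Z)=2r(Y)+r(Z)$, so $r$ is linear. The third order terms, separated according to their degree in $Y$, then give $r([Y,[Y,Z]])=[r(Y),[r(Y),r(Z)]]$. Thus the trilinear map
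\[
(X,Y,Z)\mapsto r([X,[Y,Z]])-[r(X),[r(Y),r(Z)]]
\]
is alternating. Its cyclic sum vanishes by the Jacobi identity, so it is zero.

It follows that the graph of $r$ and its commutators span a finite-dimensional perfect Lie subalgebra of $\fg\oplus\Aff(M^\omega)$, which projects onto $\fg$ with central kernel. Since $\fg$ is semisimple, the kernel is zero. Hence $r$ extends to a Lie algebra homomorphism $r\colon\fg\to\Aff(M^\omega)$, and $r(\fk)$ consists of skew-adjoint operators.

\emph{Step 3: decomposition of $\pi$.} The image of the Casimir element is $\sum r(X_i)^2-\sum r(Y_j)^2$, where $(Y_j)$ is an orthonormal basis of $\fk$. This is a sum of positive operators, and its spectral projections commute with $r(\fg)$. On the range of the spectral projection of a bounded interval, $r$ is therefore a representation of $\fk+i\fp$ by bounded skew-adjoint operators. Decomposing it into isotypic parts, we find projections $z_\mu\in M^\omega$ with sum $1$ such that
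\[
z_\mu M^\omega z_\mu=\End(V_\mu)\otimes M_\mu,\qquad r=\bigoplus_\mu\rho_\mu\otimes1 .
\]
So $r$ integrates to $\widetilde G$, and $f(g)=r(g)r(g)^*$ for $g\in\widetilde G$.

Regard $\pi$ as a representation of $\widetilde\Gamma$, and put $w(\gamma)=r(\gamma)^{-1}b^{-1}\pi(\gamma)b$. By \eqref{eq:equiv} we have $w(\gamma)f(g)w(\gamma)^*=f(g)$ for all $g$. Hence $w(\gamma)$ is a unitary which commutes with $r(\fg)$, and
\begin{equation}\label{eq:dec}
b^{-1}\pi(\gamma)b=\bigoplus_\mu\rho_\mu(\gamma)\otimes w_\mu(\gamma)
\end{equation}
with unitaries $w_\mu(\gamma)\in M_\mu$. Take $\gamma_0$ as in Lemma \ref{lem:growth} and $C>\|\pi(\gamma_0)\|$. Then $C^{-n}b^{-1}\pi(\gamma_0)^nb\to0$ in measure, so $C^{-n}\rho_\mu(\gamma_0)^n\to0$ whenever $z_\mu\neq0$. Therefore the sum in \eqref{eq:dec} is finite.

\emph{Step 4: conclusion.} Conjugate each $\rho_\mu$ in \eqref{eq:dec} to a balanced representation $\rho'_\mu$. Then $\pi'=\bigoplus\rho'_\mu\otimes w_\mu$ is a balanced representation of $\Gamma$ in $M^\omega$, conjugate to $\pi$ in $\Aff(M^\omega)$. By Lemma \ref{lem:unique} there is a unitary $v\in M^\omega$ with $\pi=v\pi'v^*$. Thus
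\[
\pi(\gamma)\pi(\gamma)^*=v\Bigl(\bigoplus_\mu\rho'_\mu(\gamma)\rho'_\mu(\gamma)^*\otimes1\Bigr)v^* .
\]
The representations $\rho_\mu\otimes\overline{\rho_\mu}$ descend to $G$, so this function has the form $\sum f_j\otimes m_j$ with finitely many linearly independent $f_j\in\cO$. Each $m_j$ is a linear combination of values of the function, and so lies in $M$.
\end{proof}

\section{Quantum symmetries of Cayley graphs}\label{sec:main}

For a quantum automorphism $u$ and a finite set $c\subseteq\Gamma$ we write $u_{x,c}=\sum_{y\in c}u_{x,y}$. This section is devoted to the main result.

\begin{theorem}\label{thm:main}
Let $G$ be a connected semisimple Lie group with finite centre whose simple factors have real rank at least two. Let $\Gamma\subseteq G$ be a lattice and $S$ a finite symmetric generating set. There is a finite subgroup $\Lambda\subseteq\Gamma$, invariant under the automorphisms of $\Gamma$ which preserve $S$, with the following properties.
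\begin{enumerate}
\item For every quantum automorphism $u$ of $\Cay(\Gamma,S)$, the projection $u_{x,y\Lambda}$ depends only on the cosets $x\Lambda$ and $y\Lambda$, and all these projections commute.
\item Suppose that the cosets $s\Lambda$, $s\in S$, are pairwise distinct; this is automatic if $\Gamma$ is torsion-free. Then $\Cay(\Gamma,S)$ has no quantum symmetry, and its automorphism group has finite vertex stabilizers.
\end{enumerate}
\end{theorem}

We begin with four lemmas. Let $u$ be a quantum automorphism on $\Hil$, and let $\Hil_0$ be as in Subsection \ref{sub:qaut}. For an arbitrary function $f\colon\Gamma\to\C$ define
\[
u(f)\colon\Gamma\to\End(\Hil_0),\qquad u(f)(x)=\sum_yf(y)u_{x,y}.
\]
The map $f\mapsto u(f)$ is a unital homomorphism. The functions $x\mapsto\langle\eta,u(f)(x)\xi\rangle$, for all $u$ and all $\xi,\eta\in\Hil_0$, will be called the \emph{slices} of $f$. They include the left translates of $f$. A space of functions is \emph{stable} if it contains the slices of its elements. A finite-dimensional space $\cW$ is stable exactly when $u(\cW)\subseteq\cW\otimes\End(\Hil_0)$ for all $u$. Hence the products of elements of two finite-dimensional stable spaces span a stable space.

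Put $\Phi(x)=\rho(x)\rho(x)^*$.

\begin{lemma}\label{lem:slices}
The slices of the matrix entries of $\Phi$ belong to $\cO$.
\end{lemma}

\begin{proof}
Given $u$, consider the operators
\begin{equation}\label{eq:qu}
\tilde q_{y,x}=\sum_{a,b\in\Gamma}E_{a,ax}\otimes u_{a,b}u_{ax,by}\quad\text{on }\ell^2(\Gamma)\otimes\Hil .
\end{equation}
They are contractions, as the summands have mutually orthogonal ranges and mutually orthogonal supports. By \eqref{eq:dist} they vanish unless $|x|=|y|$. The row relations of $u$ give \eqref{eq:q}. The column relations give $\sum_x\tilde q_{y,x}\tilde q_{y',x}^*=\delta_{y,y'}$, and \eqref{eq:q} gives $\sum_y\tilde q_{y,x}^*\tilde q_{y,x'}=\tilde q_{e,x^{-1}x'}=\delta_{x,x'}$. So \eqref{eq:qu} defines a $^*$-representation of $\Pol(Q)$.

Let $R(x)=\sum_y\rho(y)\otimes u_{x,y}$, an invertible operator on $V\otimes\Hil_0$. The representation sends $\pi_Q(x)$ to $\sum_aE_{a,ax}\otimes R(a)^{-1}R(ax)$. On $V\otimes\Hil_0$, the $(e,e)$-entry of the image of $\pi_Q(x)\pi_Q(x)^*$ is therefore
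\[
R(e)^{-1}\Bigl(\sum_y\Phi(y)\otimes u_{x,y}\Bigr)\bigl(R(e)^*\bigr)^{-1}.
\]
By Proposition \ref{prop:pi} and Theorem \ref{thm:poly}, we have $\pi_Q(x)\pi_Q(x)^*=\sum f_j(x)m_j$ with finitely many linearly independent $f_j\in\cO$. The elements $m_j$ are linear combinations of values of this function, so they lie in $\End(V)\otimes\Pol(Q)$. Hence $x\mapsto\sum_y\Phi(y)\otimes u_{x,y}$ belongs to $\cO\alg\End(V\otimes\Hil_0)$.
\end{proof}

Let $\cW\subseteq\cO$ be the span of the slices of the entries of $\Phi$. Let $\cR$ be the unital algebra generated by $\cW$, and put $\cR_n=\cR\cap\cO_n$.

\begin{lemma}\label{lem:stable}
The spaces $\cW$ and $\cR_n$ are finite-dimensional and stable.
\end{lemma}

\begin{proof}
A slice of a slice is a slice, by composition of quantum automorphisms. So $\cW$ is stable. For $\xi\in\Hil_0$ there is, by \eqref{eq:dist}, a constant $C$ such that $u_{x,y}\xi=0$ when $|y|>|x|+C$. Moreover $\sum_y|\langle\eta,u_{x,y}\xi\rangle|\leq\|\xi\|\|\eta\|$. Thus slicing preserves the growth condition in the definition of $\cO_n$. By Lemma \ref{lem:slices} we get $\cW\subseteq\cO_n$ for some $n$, so $\cW$ is finite-dimensional by Lemma \ref{lem:growth}. Then $\cR$ is stable, and hence so is each $\cR_n$.
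\end{proof}

\begin{lemma}\label{lem:compact}
There are a maximal compact subgroup $G_c\subseteq\bG$ and a closed subgroup $L_c\subseteq G_c$ such that restriction identifies $\cR$ with the algebra of representative functions on $N=G_c/L_c$. Each $\cR_n$ is a self-adjoint subspace of $\Cont(N)$.
\end{lemma}

\begin{proof}
The space $\cW$ is invariant under left translations by $\Gamma$, hence by $\bG$. Let $v\in\cW^*$ be the evaluation at $e$, so that $f(g)=(gv)(f)$ for $f\in\cW$. Then $\cR$ is the coordinate ring of the Zariski closure of $\bG v$.

Since $\cW$ is closed under complex conjugation of functions on $\Gamma$, the space $\cW^*$ has a $G$-invariant real form containing $v$. Choose a scalar product on this form for which $\fk$ acts by skew-symmetric and $\fp$ by symmetric operators. The function $\tr\Phi\in\cW$ is proper on $G$, because $\rho$ has finite kernel. So the map $g\mapsto gv$ is proper, and $Gv$ contains a vector $v'$ of minimal norm. We have $\langle Zv',v'\rangle=0$ for $Z\in\fp$ by minimality, and for $Z\in\fk$ by skew-symmetry. By the Kempf--Ness theorem (\cite{KN}), the orbit $\bG v'=\bG v$ is closed.

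Consequently the stabilizer $\mathbf L$ of $v$ is reductive, by Matsushima's criterion, and $\cR=\C[\bG]^{\mathbf L}$. Take for $L_c$ a maximal compact subgroup of $\mathbf L$, and for $G_c$ a maximal compact subgroup of $\bG$ containing it. Finally, $\cO_n$ is a sum of blocks which is invariant under $f(x)\mapsto f(x^{-1})$. With each block it thus contains the dual block, so it is closed under complex conjugation of functions on $G_c$.
\end{proof}

Let $\varphi$ be the integral with respect to the invariant probability measure on $N$. The trivial representation occurs only once in $\cR_n$, so every $\bG$-invariant functional on $\cR_n$ is a multiple of $\varphi$.

\begin{lemma}\label{lem:haar}
For every quantum automorphism $u$ and every $f\in\cR$ we have $(\varphi\otimes\id)u(f)=\varphi(f)1$.
\end{lemma}

\begin{proof}
Let $f\in\cR_n$. Write $z(f)=(\varphi\otimes\id)u(f)$ and $f^\gamma(y)=f(\gamma y)$. On $\cR_n$ the functional $\varphi$ is a finite combination $\sum_ic_i\operatorname{ev}_{x_i}$ of evaluations at points of $\Gamma$. By invariance it also equals $\sum_ic_i\operatorname{ev}_{xx_i}$ for every $x\in\Gamma$. Hence, by \eqref{eq:dist},
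\[
z(f^\gamma)=\sum_xz(f^\gamma)u_{x,\gamma^{-1}}
=\sum_i\sum_{|y|=|x_i|}c_if(y)\sum_xu_{xx_i,\gamma^{-1}y}\,u_{x,\gamma^{-1}} .
\]
The innermost sum is a contraction, so $z(f^\gamma)$ is bounded uniformly in $\gamma\in\Gamma$. For $\xi,\eta\in\Hil_0$ the function $\gamma\mapsto\langle\eta,z(f^\gamma)\xi\rangle$ is thus a bounded element of $\cO$. It is constant by Lemma \ref{lem:growth}. So the functional $f\mapsto\langle\eta,z(f)\xi\rangle$ on $\cR_n$ is invariant under $\Gamma$, and hence under $\bG$. As $z(1)=1$, it equals $\langle\eta,\xi\rangle\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Put $A_0=\cR_0=\C1$, and let $A_n$ be the orthogonal complement of $\cR_{n-1}$ in $\cR_n\subseteq\textup L^2(N)$. By Lemma \ref{lem:compact}, $\widetilde A=(\Cont(N),\varphi,\{A_n\})$ is an orthogonal filtration as in Lemma \ref{lem:pres}. Let $(b_j)$ be a basis as in that lemma.

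Fix $u$ and write $u(b_j)=\sum_kb_k\otimes a_{kj}$ with $a_{kj}\in\End(\Hil_0)$. The matrix $a$ is block upper triangular by Lemma \ref{lem:stable}, and so is the matrix $a'$ of $u^\tp$. These are the matrices of the maps
\[
\zeta\mapsto\Bigl(\sum_yu_{x,y}\zeta(y)\Bigr)_x,\qquad\zeta\mapsto\Bigl(\sum_xu_{x,y}\zeta(x)\Bigr)_y
\]
on $\cR\alg\Hil_0$, which are mutually inverse. Lemma \ref{lem:haar}, applied to the products $b_ib_j$, gives $a^\tp a=1$. Thus $a^\tp=a'$. It follows that $a$ is block diagonal and that $aa^\tp=1$.

By Lemma \ref{lem:pres} the entries of $a$ lie in the image of an algebra homomorphism from $\Pol(\QISO(\widetilde A))$ to $\End(\Hil_0)$. This homomorphism need not respect the involutions, but its domain is commutative by Corollary \ref{cor:gos}. Hence all the operators $u(f)(x)$, with $f\in\cR$ and $x\in\Gamma$, commute.

Let $\Lambda$ be the stabilizer in $\Gamma$ of the vector $v$ from the proof of Lemma \ref{lem:compact}. It is finite, because the orbit map is proper. An automorphism of $\Gamma$ preserving $S$ preserves the stable space $\cW$, and so it preserves $\Lambda$. The functions in $\cR$ are constant on the cosets $y\Lambda$ and separate them. For fixed $x$, the ranges of the projections $u_{x,c}$, $c\in\Gamma/\Lambda$, are therefore the joint eigenspaces of the operators $u(f)(x)$, $f\in\cR$, and $\Hil_0$ is their algebraic direct sum. As $u(f)(x)$ depends only on $x\Lambda$, so does $u_{x,c}$. Moreover, a linear operator on $\Hil_0$ which commutes with all $u(f)(x)$ commutes with all $u_{x,c}$. Applying this twice, we see that $u_{x,c}$ commutes with $u_{x',c'}$ for all $x,x',c,c'$.

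(2) Under the assumption, a vertex has at most one neighbour in each coset. Let $x\sim x'$, $y\in\Gamma$ and $c\in\Gamma/\Lambda$. If $y$ has no neighbour in $c$, then $u_{x,y}u_{x',c}=0$. If $y'\in c$ is its neighbour, then
\begin{equation}\label{eq:lift}
u_{x,y}u_{x',c}=u_{x,y}u_{x',y'}=u_{x,y\Lambda}u_{x',y'} .
\end{equation}
Take a path $x_0,\dots,x_m$ and cosets $c_0,\dots,c_m$. By (1), $z=u_{x_0,c_0}\cdots u_{x_m,c_m}$ is a projection. Repeated use of \eqref{eq:lift} shows that $u_{x_0,y}z$ is either zero or equal to $zu_{x_m,y'}$ for some $y'$. In both cases $u_{x_0,y}z=zu_{x_0,y}z$, so $u_{x_0,y}$ commutes with $z$. Summing over $c_0,\dots,c_{m-1}$, we see that the projections $u_{x,c}$ commute with all the entries of $u$.

Now take $x_m=e$ and sum over all the cosets. We find that $u_{x_0,y}$ lies in the von Neumann algebra generated by the projections $u_{x,c}$ and the row $(u_{e,y'})_{y'}$. This algebra is commutative, so the graph has no quantum symmetry.

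Finally, choose a ball of $\Gamma$ to which $\cW$ restricts injectively. A graph automorphism fixing this ball pointwise acts trivially on $\cW$, so it preserves every coset. It is then the identity, since it fixes $e$ and the neighbours of a vertex lie in distinct cosets. Hence the stabilizer of $e$ is finite.
\end{proof}

\section{The case of the group \texorpdfstring{$\Cst$}{C*}-algebras}\label{sec:cst}

\subsection{Quantum symmetries of the length filtrations}

Let $l$ be a proper length function on $\Gamma$ as in Example \ref{ex:group}. Denote by $F$ the group of permutations $\phi$ of $\Gamma$ such that $\phi(e)=e$ and $l(\phi(x)^{-1}\phi(y))=l(x^{-1}y)$ for all $x,y$. The group $\Gamma$ acts on the set $F$ from the right by
\[
\phi^x(z)=\phi(x)^{-1}\phi(xz).
\]
Together with the action of $F$ on $\Gamma$ this makes $(\Gamma,F)$ a matched pair. The proof below, like formula \eqref{eq:qu}, is an explicit form of the correspondence between quantum isometries and quantum automorphisms of Cayley graphs found in \cite{RV}.

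\begin{theorem}\label{thm:qiso}
Let $\Gamma$ be a torsion-free lattice in $G$, and let $l$ be any proper length function on $\Gamma$. Then $F$ is finite and $\QISO(\Gamma,l)$ is the bicrossed product of $\Gamma$ and $F$. Explicitly, its universal $\Cst$-algebra is the full crossed product $\Cont(F)\rtimes\Gamma$, generated by a partition of unity $(P_\phi)_{\phi\in F}$ and a unitary representation $v$ of $\Gamma$ with $v_xP_{\phi^x}v_x^*=P_\phi$. The action and the coproduct are given by
\[
\lambda_x\mapsto\sum_{\phi\in F}\lambda_{\phi(x)}\otimes P_\phi v_x,\qquad
v_x\mapsto\sum_{\phi\in F}v_{\phi(x)}\otimes P_\phi v_x,\qquad
P_\phi\mapsto\sum_{\phi'\phi''=\phi}P_{\phi'}\otimes P_{\phi''}.
\]
\end{theorem}

\begin{proof}
Choose $n$ such that $S=\{x:0<l(x)\leq n\}$ generates $\Gamma$. The elements of $F$ are automorphisms of $\Cay(\Gamma,S)$ fixing $e$, so $F$ is finite by Theorem \ref{thm:main}(2).

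Represent the universal $\Cst$-algebra of $\QISO(\Gamma,l)$ faithfully on a Hilbert space $\mathcal K$. On $\ell^2(\Gamma)\otimes\mathcal K$ consider the unitary representation $U_x=\sum_z\lambda_z\otimes q_{z,x}$ and the projections
\[
u_{x,y}=U_x(E_{y^{-1},y^{-1}}\otimes1)U_x^*=\sum_{z,z'}E_{zy^{-1},z'y^{-1}}\otimes q_{z,x}q_{z',x}^* .
\]
The rows sum to $1$, and so do the columns, by unitarity of $q$. The product $u_{x,y}u_{x',y'}$ vanishes when $q_{y^{-1}y',x^{-1}x'}=0$, in particular when $l(x^{-1}x')\neq l(y^{-1}y')$. So $u$ is a quantum automorphism of $\Cay(\Gamma,S)$, and its entries commute by Theorem \ref{thm:main}(2).

As $u_{x,y}$ commutes with the row of $e$, it is diagonal in the first leg. Hence the operators $p_{y,x}=q_{y,x}q_{y,x}^*$, which are the restrictions of the $u_{x,y}$ to $\delta_e\otimes\mathcal K$, are commuting projections. Their row and column sums are finite and equal to $1$. A character of the $\Cst$-algebra which they generate thus determines an element of $F$. So there is a partition of unity $(P_\phi)_{\phi\in F}$ in this algebra with $p_{y,x}=\sum_{\phi(x)=y}P_\phi$.

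By \eqref{eq:q}, $v_x=\sum_yq_{y,x}$ is a unitary representation of $\Gamma$. For fixed $x$ the partial isometries $q_{y,x}$ have orthogonal ranges, so
\begin{equation}\label{eq:qP}
q_{y,x}=p_{y,x}v_x=\sum_{\phi(x)=y}P_\phi v_x .
\end{equation}
The last relation in \eqref{eq:q} now reads $p_{y,xx'}=\sum_{zz'=y}p_{z,x}v_xp_{z',x'}v_x^*$. Take $y=\phi(x)z'$, multiply on the left by $P_\phi$, and sum over $\phi$. This gives
\[
v_xp_{z',x'}v_x^*=\sum_{\phi^x(x')=z'}P_\phi,
\]
and hence $v_xP_{\phi^x}v_x^*=P_\phi$. Conversely, the elements of $\Cont(F)\rtimes\Gamma$ defined by \eqref{eq:qP} satisfy the relations of Example \ref{ex:group}. The two resulting $^*$-homomorphisms are mutually inverse. The formulas for the action and the coproduct follow from \eqref{eq:qP}.
\end{proof}

\begin{remark}
If $F$ is trivial, then $\QISO(\Gamma,l)=\widehat\Gamma$. If $F$ consists of group automorphisms, the algebra is $\Cont(F)\otimes\Cst(\Gamma)$; for $|F|=2$ this is the doubling which appears in \cite{LS,GM}.
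\end{remark}

\begin{remark}
Let $\widetilde A$ be an orthogonal filtration, and let $\Gamma$ act on $A$ through a quantum group morphism to $\QISO(\widetilde A)$. By \cite[Theorem 6.2]{BMRS}, the quantum symmetry group of the product filtration on $A\rtimes_{\textup r}\Gamma$ is a generalized Drinfeld double of $\QISO(\widetilde A)$ and $\QISO(\Gamma,l)$. For torsion-free lattices in $G$, Theorem \ref{thm:qiso} determines the second factor for every $l$.
\end{remark}

\subsection{An example with torsion}

The proof of Theorem \ref{thm:qiso} uses the absence of torsion only through Theorem \ref{thm:main}(2), whose hypothesis can sometimes be checked directly.

\begin{example}\label{ex:sl}
Let $\Gamma=\SL_n(\Z)$ with $n\geq3$, and let $S=\{1\pm E_{i,j}:i\neq j\}$. Conjugation by the signed permutation matrices preserves $S$, so these matrices normalize $\Lambda$. Together with $\Lambda$ they generate a finite group, which preserves a scalar product. This product must be a multiple of the standard one, so $\Lambda$ consists of orthogonal matrices. Hence $s\Lambda$ determines $ss^\tp=1\pm(E_{i,j}+E_{j,i})+E_{i,i}$, which determines $s$. Thus this Cayley graph of $\SL_n(\Z)$ has no quantum symmetry, and the conclusion of Theorem \ref{thm:qiso} holds for its word length.
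\end{example}

\subsection{A counterexample}

For arbitrary generators the subgroup $\Lambda$ cannot be omitted from Theorem \ref{thm:main}. The construction is the familiar one with two automorphisms of disjoint supports (see \cite{Sch}).

\begin{corollary}\label{cor:torsion}
A lattice in $G$ is torsion-free if and only if none of its locally finite Cayley graphs has quantum symmetry.
\end{corollary}

\begin{proof}
One implication is Theorem \ref{thm:main}(2). For the other, let $\Lambda_0\neq\{e\}$ be a finite subgroup. The set $\Lambda_0S\Lambda_0\setminus\Lambda_0$ generates $\Gamma$, and adjacency in its Cayley graph depends only on the cosets $x\Lambda_0$. Choose two cosets, two vertices in each, and non-commuting projections $p_1,p_2$. Let $u$ be equal to $\left(\begin{smallmatrix}p_i&1-p_i\\1-p_i&p_i\end{smallmatrix}\right)$ on the $i$-th pair of vertices, and to the identity matrix elsewhere. This is a quantum automorphism whose entries do not commute.
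\end{proof}

\subsection{Further perspectives}

Some assumption on $G$ is needed. Non-abelian free groups of finite rank are torsion-free lattices in $\SL_2(\R)$, and they have genuine quantum symmetries (\cite{BhS,BS1}). Our argument does not cover groups with factors of real rank one, and in particular it leaves out the irreducible lattices in $\SL_2(\R)\times\SL_2(\R)$. The rank was used only in Lemma \ref{lem:h0} and Proposition \ref{prop:bochner}. Hence Theorems \ref{thm:main} and \ref{thm:qiso} extend to any lattice in a connected semisimple group with finite centre and without compact factors, once the conclusion of Theorem \ref{thm:poly} is known for the representation \eqref{eq:pi}.

\end{document}
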